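\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the chromatic number of face-to-face boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{box complex} is a finite family of axis-parallel boxes, any two of which are disjoint or meet in a common face. In three dimensions, four colors always suffice to color such a family so that boxes sharing a facet get different colors. Gallagher and O'Rourke conjectured in 2003 that three colors suffice.

We disprove this conjecture. Our examples consist of boxes with unit square bases and bounded heights. Their adjacency graphs have circular chromatic number exactly $4$, and their shortest odd cycles can be made arbitrarily long.

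We also show that, in every dimension, three colors are enough if the boxes have at most two different side lengths in each direction.
\end{abstract}

\section{Introduction}

The four color theorem has no analogue in space, not even for very simple countries. Reed and Allwright \cite{RA08} showed that there are families of interior-disjoint axis-parallel boxes in $\R^3$ that require arbitrarily many colors, if boxes with a two-dimensional contact must be colored differently. Magnant and Martin \cite{MM11} obtained the same conclusion with all contacts in one direction. In these constructions, a face of one box is in contact with many other boxes.

The situation changes if the pieces have to be glued along entire faces. Sibley and Wagon \cite{SW00} proved that every finite family of parallelograms glued edge to edge in the plane is $3$-colorable, because one of the parallelograms has at most two neighbors. This raised the corresponding question for parallelepipeds in space, which has been studied under the name of \emph{objects built from bricks} \cite{GO03, DO03, DO08}. We consider its most basic case, in which the bricks are axis-parallel.

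A \emph{box} in $\R^d$ is a product of $d$ closed bounded intervals of positive length, called its \emph{sides}. Following \cite{HOTV15}, a \emph{box complex} is a finite family of boxes such that the intersection of any two of them is either empty or a face of both. Its \emph{box graph} has the boxes as vertices, and two boxes are adjacent if they share a facet. Order the boxes by the sum of the coordinates of their centers. Then every box has at most $d$ earlier neighbors, one across each of its lower facets, so the box graph is $(d+1)$-colorable. Box graphs have no triangles, but they can have odd cycles, already in the plane. Hence the largest chromatic number of a box graph is $3$ for $d=2$, and it is $3$ or $4$ for $d=3$.

\begin{problem}\label{problem_three}
Is the box graph of every box complex in $\R^3$ $3$-colorable?
\end{problem}

Gallagher and O'Rourke \cite{GO03} conjectured in 2003 that the answer is yes, so that the chromatic number would not increase from the plane to space. They proved it for several classes of objects, including those of genus $0$ and $1$. Hogan, O'Rourke, Traub and Veomett \cite{HOTV15} returned to the problem in 2015 and showed, among other things, that three colors suffice for box complexes in $\R^3$ whose graphs have no cycle of length $4$. As far as we know, no box complex that needs four colors has been found before, in any dimension.

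Our first theorem shows that the conjecture fails in a strong sense. For a real number $r\ge 2$, a \emph{circular $r$-coloring} of a graph maps its vertices to a circle of length $r$ so that adjacent vertices are at distance at least $1$ along the circle. The infimum of those $r$ for which such a coloring exists is the \emph{circular chromatic number} \cite{V88}. A proper coloring with $k$ colors gives a circular $k$-coloring.

\begin{theorem}\label{thm_four}
For every positive integer $g$, there is a box complex in $\R^3$ whose box graph has no odd cycle of length at most $g$, and has no circular $r$-coloring for any $r<4$. In particular, its chromatic number and its circular chromatic number are both equal to $4$.

All of its boxes have size $1\times 1\times h$, where $h$ is an integer bounded by an absolute constant.
\end{theorem}

The main idea of the proof is the following. On a large horizontal layer of boxes, a coloring can be lifted to a real function that changes slowly, just as a $3$-coloring of the square grid is lifted to a height function. (For the use of such liftings for circular colorings, see \cite{DGMVZ05}.) We arrange layers of various thicknesses between a floor and a ceiling in such a way that the difference between the functions of the ceiling and the floor cannot be nearly constant. This step is based on two classical tools: Burling's construction \cite{B65}, viewed as an on-line coloring game as in \cite{KW17}, and the argument that bounds the chromatic number of a directed graph in terms of colorings of its arcs \cite{HE72}. A single such storey gives no contradiction, because a slowly changing function can change a lot over a long distance. However, we can put many storeys on top of each other so that the forced changes add up along one segment, while the length of this segment stays fixed.

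Boxes of different sizes are essential here, since a complex of unit cubes has a bipartite box graph. This suggests a second question.

\begin{problem}\label{problem_lengths}
How many different side lengths does a box complex need in order to have a given chromatic number?
\end{problem}

It was proved in \cite{HOTV15} that, in any dimension, three colors suffice if the side lengths take at most two values from the set $\{1,2,3\}$. The case $t=3$ of our second theorem says that the two values can be arbitrary, and that they may depend on the direction.

\begin{theorem}\label{thm_lengths}
Let $t\ge 2$. Suppose that, in each coordinate direction, the boxes of a box complex in $\R^d$ have fewer than $\binom{t}{\lfloor t/2\rfloor}$ different side lengths. Then its box graph is $t$-colorable.
\end{theorem}

\section{Box complexes that need four colors}\label{sec_four}

This section contains the proof of Theorem~\ref{thm_four}. We start by replacing boxes and colorings with continuous objects, which are easier to deform. We think of the third coordinate axis as vertical.

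\begin{definition}
A \emph{plate} is a set $A=R_A\times I_A\subset\R^2\times\R$, where the \emph{base} $R_A$ is homeomorphic to a closed disk and $I_A$ is a closed interval of positive length with integer endpoints. The length of $I_A$ is the \emph{height} of $A$. Two distinct plates $A$ and $B$ \emph{compete} if $I_A$ and $I_B$ have a common interior point. A \emph{building} is a finite family of plates in which competing plates have disjoint bases. It is \emph{$s$-separated} if $\|p-q\|_\infty>s$ whenever $A$ and $B$ compete, $p\in R_A$ and $q\in R_B$.
\end{definition}

We say that $A$ \emph{rests on} $B$ if the lower endpoint of $I_A$ is the upper endpoint of $I_B$, and $R_A\cap R_B\ne\emptyset$.

\begin{definition}
A \emph{potential} on a building consists of a continuous function $f_A\colon R_A\to\R$ for each plate $A$, with the following property: if $A$ rests on $B$ and $p\in R_A\cap R_B$, then $f_A(p)-f_B(p)$ differs from an odd integer by less than $1/2$. The potential is \emph{slow} if $|f_A(p)-f_A(q)|\le \|p-q\|_\infty/2$ for every plate $A$ and every segment $pq\subset R_A$ parallel to the $x$-axis.
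\end{definition}

\begin{proposition}\label{prop_boxes}
Let $s\ge 3$, and let $\mathcal B$ be an $s$-separated building. There is a box complex in $\R^3$, each of whose boxes has a unit square base and the same height as some plate of $\mathcal B$, such that its box graph $G$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $G$ has no odd cycle of length at most $s-2$.
\item[\rm(ii)] If $G$ has a circular $r$-coloring for some $r<4$, then $\mathcal B$ has a slow potential.
\end{enumerate}
\end{proposition}

\begin{proof}
By a \emph{cell} we mean a closed unit square with corners in $\Z^2$. For a plate $A$, let $\Lambda_A$ be the set of corners of all cells that meet $R_A$. For each $A\in\mathcal B$ and $a\in\Lambda_A$, take the box
\[ b(A,a)=\Bigl(a+\bigl[-\tfrac12,\tfrac12\bigr]^2\Bigr)\times I_A. \]
Every point of $\Lambda_A$ is within $\ell_\infty$-distance $1$ of $R_A$. Therefore,
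\begin{equation}\label{eq_far}
\|a-a'\|_\infty>s-2\ge 1\quad\text{if $A$ and $B$ compete, $a\in\Lambda_A$ and $a'\in\Lambda_B$,}
\end{equation}
and boxes of competing plates are disjoint. For any other pair of boxes, the two sides in each direction are equal, or disjoint, or have just an endpoint in common. So we have a box complex. The boxes $b(A,a)$ and $b(B,a')$ are adjacent if and only if either $A=B$ and $a,a'$ are neighbors in the grid $\Z^2$, or $a=a'$ and $I_A\cap I_B$ is a single point.

(i) Consider a cycle of length at most $s-2$ in $G$. By \eqref{eq_far}, no two of the plates that occur in this cycle compete. Number these plates $1,2,\dots$ from bottom to top. To a box $b(A,a)$ of the cycle, where $a=(a_1,a_2)$, assign the sum of $a_1$, $a_2$ and the number of $A$. This sum changes by $\pm1$ along every edge of the cycle, so the cycle is even.

(ii) Scale the circle by the factor $2/r$. We obtain a map $c$ from the boxes to $\R/2\Z$ such that the colors of adjacent boxes are at distance at least $2/r>1/2$. In other words, their difference is at distance less than $1/2$ from $1$ in $\R/2\Z$. For $a\in\Lambda_A$, put
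\[ c_A(a)=c(b(A,a))+a_1+a_2\in\R/2\Z. \]
If $a,a'\in\Lambda_A$ are neighbors in the grid, then $c_A(a')-c_A(a)$ has a unique representative in the interval $(-1/2,1/2)$.

Let $\sigma$ be a cell that meets $R_A$. As we go around $\sigma$, the four representatives add up to an even integer of absolute value less than $2$, that is, to $0$. Hence we can choose real representatives of $c_A$ at the four corners of $\sigma$ that differ by less than $1/2$ along each of the four sides. Let $\varphi_{A,\sigma}\colon\sigma\to\R$ be their bilinear interpolation. Its value at any point is a convex combination of its values at the corners, with weights depending only on the point, and $|\partial\varphi_{A,\sigma}/\partial x|<1/2$.

For two cells that meet $R_A$, these functions agree modulo $2$ on the intersection of the cells. Thus they define a continuous map $R_A\to\R/2\Z$. Since $R_A$ is a topological disk, this map lifts to a continuous function $f_A\colon R_A\to\R$. On any segment contained in $R_A\cap\sigma$, the difference $f_A-\varphi_{A,\sigma}$ is constant. Cutting a segment $pq\subset R_A$ parallel to the $x$-axis into pieces that lie in cells, we get $|f_A(p)-f_A(q)|\le\|p-q\|_\infty/2$.

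Finally, suppose that $A$ rests on $B$ and $p\in R_A\cap R_B$. Let $\sigma$ be a cell containing $p$. For each corner $a$ of $\sigma$, the boxes $b(A,a)$ and $b(B,a)$ exist and are adjacent, so there is an odd integer $\theta_a$ with
\[ |\varphi_{A,\sigma}(a)-\varphi_{B,\sigma}(a)-\theta_a|<\tfrac12. \]
For consecutive corners $a$ and $a'$ this gives $|\theta_a-\theta_{a'}|<4\cdot\frac12=2$. Hence the four odd integers have a common value $\theta$. Taking a convex combination, we find that $|\varphi_{A,\sigma}(p)-\varphi_{B,\sigma}(p)-\theta|<1/2$. As $f_A(p)-f_B(p)$ is congruent to $\varphi_{A,\sigma}(p)-\varphi_{B,\sigma}(p)$ modulo $2$, the functions $f_A$ form a slow potential.
\end{proof}

It remains to construct a well-separated building that has no slow potential. We assemble it from copies of a single storey, whose properties are listed in the next lemma. Let $Q=[-1,2]\times[0,1]$.

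\begin{lemma}\label{lem_storey}
There exist an integer $H$, a building $\mathcal S$, and pairwise disjoint closed intervals $J_1,\dots,J_n\subset[0,1]$ of positive length with the following properties.
\begin{enumerate}
\item[\rm(i)] The \emph{floor} $F=Q\times[-1,0]$ and the \emph{ceiling} $C=Q\times[H-1,H]$ are plates of $\mathcal S$, and all other plates of $\mathcal S$ lie in $Q\times[0,H-1]$.
\item[\rm(ii)] For every potential on $\mathcal S$, there is an index $i$ such that the function $D=f_C-f_F$ satisfies
\[ D(0,y)-D(1,y)>1\quad\text{for all }y\in J_i. \]
\end{enumerate}
\end{lemma}

Note that the potential in (ii) is not assumed to be slow. We postpone the proof of the lemma to the end of the section, and show first how it implies Theorem~\ref{thm_four}.

\begin{proposition}\label{prop_building}
For every $s>0$, there is an $s$-separated building that has no slow potential, and all of whose plates have height at most $H$.
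\end{proposition}

\begin{proof}
The bases of competing plates of $\mathcal S$ are disjoint compact sets, so $\mathcal S$ is $\delta$-separated for some $\delta>0$. Fix an integer $m\ge s/\delta$.

Let $\psi_i$ be the increasing affine bijection from $[0,1]$ to $J_i$. For a word $\alpha=i_1i_2\dots i_k$ over the alphabet $\{1,\dots,n\}$, let
\[ \psi_\alpha=\psi_{i_1}\circ\dots\circ\psi_{i_k}\quad\text{and}\quad J_\alpha=\psi_\alpha([0,1]). \]
For the empty word, $\psi_\alpha$ is the identity. Then $J_{\alpha i}=\psi_\alpha(J_i)\subset J_\alpha$, and the intervals that belong to different words of the same length are disjoint.

Let $\mathcal B'$ consist of the following plates. We take $F_k=Q\times[kH-1,kH]$ for $k=0,\dots,m$. In addition, for each word $\alpha$ of length $k$, where $0\le k<m$, we take the images of all plates of $\mathcal S$ other than $F$ and $C$ under the map
\[ \Psi_\alpha(x,y,z)=(x,\psi_\alpha(y),z+kH). \]
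Observe that $\Psi_\alpha(F)\subset F_k$ and $\Psi_\alpha(C)\subset F_{k+1}$.

The plates $F_k$ do not compete with any plate. Let $(x,y)$ and $(x',y')$ be points in the bases of two competing plates of $\mathcal B'$. If the two plates come from the same word $\alpha$, then $|x-x'|>\delta$, or $|y-y'|$ is larger than $\delta$ times the length of $J_\alpha$. Otherwise, they come from different words $\alpha$ and $\beta$ of the same length, and $|y-y'|$ is at least the distance between $J_\alpha$ and $J_\beta$. There are only finitely many words involved, so there is an $\eta>0$ such that in all cases $|x-x'|>\delta$ or $|y-y'|>\eta$. Consequently, the image $\mathcal B$ of $\mathcal B'$ under the map
\[ (x,y,z)\mapsto(mx,\,sy/\eta,\,z) \]
is an $s$-separated building. The point is that the factor $m$ in the direction of the $x$-axis does not depend on $\eta$.

Suppose that $\mathcal B$ has a slow potential. Pulling it back to $\mathcal B'$, we obtain a potential on $\mathcal B'$. If $f_k$ denotes its function on the base of $F_k$, then
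\begin{equation}\label{eq_slow}
|f_k(0,y)-f_k(1,y)|\le m/2\quad\text{for all $k$ and all $y\in[0,1]$.}
\end{equation}
Put $D_k=f_{k+1}-f_k$. For a word $\alpha$ of length $k<m$, we can pull back this potential further by $\Psi_\alpha$. The result is a potential on $\mathcal S$ with $D(x,y)=D_k(x,\psi_\alpha(y))$. By Lemma~\ref{lem_storey}(ii), there is an index $i$ such that
\begin{equation}\label{eq_gain}
D_k(0,y)-D_k(1,y)>1\quad\text{for all }y\in J_{\alpha i}.
\end{equation}
Starting with the empty word and appending such an index $m$ times, we get a decreasing sequence of intervals. For any $y$ in the last of them, the inequality in \eqref{eq_gain} holds for all $k=0,\dots,m-1$. Adding up these inequalities and using \eqref{eq_slow}, we arrive at the contradiction
\[ m<\bigl(f_m(0,y)-f_m(1,y)\bigr)-\bigl(f_0(0,y)-f_0(1,y)\bigr)\le m. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_four}]
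Let $s=g+2$, and apply Proposition~\ref{prop_boxes} to the building of Proposition~\ref{prop_building}. The heights of the boxes are at most $H$, which does not depend on $g$. The box graph has no odd cycle of length at most $g$ and no circular $r$-coloring with $r<4$. In particular, it is not $3$-colorable. On the other hand, every box graph in $\R^3$ is $4$-colorable.
\end{proof}

We now turn to the construction of the storey. Its plates will be indexed by the nodes of a rooted tree $T_N$ of depth $N$. Denote the depth of a node $v$ by $\ell(v)$. Each node $v$ carries a sequence $S(v)$ of nodes, called its \emph{list}. The tree and the lists are defined recursively. The list of the root is empty. If $\ell(v)<N$ and $S(v)=(u_1,\dots,u_k)$, then $v$ has $k+1$ children $w_0,\dots,w_k$, and
\[ S(w_j)=(u_1,\dots,u_j,w_j). \]
We say that $w_j$ \emph{covers} the nodes $u_{j+1},\dots,u_k$ that have been removed from the list.

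The members of $S(v)$ lie on the path from the root to $v$, in increasing order of depth. Along such a path, nodes are removed only from the end of the list, and a removed node never returns. This implies that
\begin{equation}\label{eq_list}
\begin{minipage}{0.8\textwidth}
if $u$ belongs to $S(v)$ and $w$ lies on the path from $u$ to $v$, then $S(u)$ is an initial segment of $S(w)$.
\end{minipage}
\end{equation}

The next lemma is a version of the standard argument that forces many colors in on-line coloring of forests \cite{GL88}, and that also underlies Burling's construction \cite{B65, KW17}.

\begin{lemma}\label{lem_tree}
Let $k\ge1$ and $N\ge 2^k-1$. If the non-root nodes of $T_N$ are colored so that no node has the same color as a node that it covers, then at least $k$ colors are used.
\end{lemma}

\begin{proof}
We prove the following statement by induction on $k$, for an arbitrary fixed $N$. If $\ell(v)+2^k-1\le N$, then $v$ has a descendant $w$ with $\ell(w)\le\ell(v)+2^k-1$ such that $S(w)$ is $S(v)$ followed by a sequence containing at least $k$ colors. The lemma is the case where $v$ is the root.

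For $k=1$, take the child of $v$ that covers no node. Now let $\ell(v)+2^{k+1}-1\le N$. Applying the statement for $k$ twice, we find a descendant $w$ with $\ell(w)\le\ell(v)+2^{k+1}-2$ whose list is a concatenation $S(v)\,\Sigma\,\Sigma'$, where each of $\Sigma$ and $\Sigma'$ contains at least $k$ colors. If together they contain more than $k$ colors, we are done. Otherwise, they contain the same $k$ colors. Let $w'$ be the child of $w$ that covers exactly the members of $\Sigma'$. The color of $w'$ is none of these $k$ colors, and $S(w')=S(v)\,\Sigma\,w'$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_storey}]
Let $N=2^k-1$, where $k=2^{40}+1$, and let $H=N+2$. We first construct a building whose bases are rectangles, and deform it at the end.

For a non-root node $w$ of $T_N$, let $e(w)$ be the depth of the node preceding $w$ in $S(w)$, and let $e(w)=0$ if there is no such node. Define the intervals
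\[ X_w=\bigl[e(w)+1,\ \ell(w)+\tfrac12\bigr]\quad\text{and}\quad X'_w=\bigl[\ell(w),\ \ell(w)+\tfrac12\bigr]\subset X_w. \]
By \eqref{eq_list}, if $u$ and $u'$ are consecutive members of any list, then $e(u')=\ell(u)$. Therefore:
\begin{enumerate}
\item[(a)] the intervals $X_u$ that belong to the members $u$ of a list are pairwise disjoint;
\item[(b)] if $w$ covers $u$, then $X_u\subset X_w\setminus X'_w$.
\end{enumerate}
Next, going down from the root, choose closed intervals $Y_v$ and $Z_v$ of positive length for every node $v$. For the root, let $Y_v=[0,1]$. For each $v$, let $Z_v$ and the intervals $Y_w$ of the children $w$ of $v$ be pairwise disjoint subintervals of $Y_v$.

Let $Q_0=[0,N+1]\times[0,1]$. We take the floor $F=Q_0\times[-1,0]$ and the ceiling $C=Q_0\times[N+1,N+2]$. For every non-root node $w$, we add the following \emph{plates of $w$} (see Figure~\ref{fig_section}):
\begin{align*}
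&\text{the \emph{pillar}} & P_w&=X'_w\times Y_w\times[0,\ell(w)],\\
&\text{a \emph{link} for each $u$ covered by $w$} & L_{uw}&=X_u\times Y_w\times[\ell(u),\ell(w)],\\
&\text{the \emph{cap}} & K_w&=X_w\times Z_w\times[\ell(w),N+1].
\end{align*}
The pillar and the links are called the \emph{supports} of $w$. Their bases lie in $X_w\times Y_w$, and their tops are at level $\ell(w)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.6,yscale=0.8,thick]
\draw[fill=black!25] (0.6,-0.7) rectangle (4.9,0);
\node at (2.75,-0.35) {$F$};
\draw[fill=black!25] (0.6,5.6) rectangle (4.9,6.3);
\node at (2.75,5.95) {$C$};
\draw (1,0) rectangle (1.5,1);   \node at (1.25,0.5) {$P_{w_1}$};
\draw (2,0) rectangle (2.5,2);   \node at (2.25,1) {$P_{w_2}$};
\draw (3,0) rectangle (3.5,3);   \node at (3.25,1.5) {$P_{w_3}$};
\draw (4,0) rectangle (4.5,4);   \node at (4.25,2) {$P_{w_4}$};
\draw[fill=black!10] (1,1) rectangle (1.5,2); \node at (1.25,1.5) {$L_{w_1w_2}$};
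\draw[fill=black!10] (1,2) rectangle (2.5,4); \node at (1.75,3) {$L_{w_2w_4}$};
\draw[fill=black!10] (3,3) rectangle (3.5,4); \node at (3.25,3.5) {$L_{w_3w_4}$};
\draw (1,4) rectangle (4.5,5.6); \node at (2.75,4.8) {$K_{w_4}$};
\end{tikzpicture}
\caption{The section of the building at some $y\in Z_{w_4}$. Here $w_1,w_2,w_3,w_4$ is a path starting at a child of the root, $w_2$ covers $w_1$, and $w_4$ covers $w_2$ and $w_3$.}\label{fig_section}
\end{figure}

We check that this is a building. The floor and the ceiling compete with no plate. Let $A$ be a plate of $w$ and $A'$ a plate of $w'$, and suppose that they compete. We have to show that their bases are disjoint. If $w=w'$, then both plates are supports, and this follows from (a) and (b). If $w\ne w'$ and neither node is an ancestor of the other, then $Y_w\cap Y_{w'}=\emptyset$. So we may assume that $w$ is a proper ancestor of $w'$. If $A=K_w$, then we are done, because $Z_w\cap Y_{w'}=\emptyset$. Otherwise, $A$ is a support of $w$, and the bottom of $A'$ is below level $\ell(w)$. This leaves two possibilities. If $A'=P_{w'}$, then $X'_{w'}$ is disjoint from $X_w$, since $\ell(w')\ge\ell(w)+1$. If $A'=L_{uw'}$ with $\ell(u)<\ell(w)$, then $u$ belongs to the list of the parent of $w'$, and $w$ lies on the path from $u$ to this parent. By \eqref{eq_list}, both $u$ and $w$ belong to $S(w)$, and $X_u\cap X_w=\emptyset$ by (a).

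Every pillar rests on $F$, and $C$ rests on every cap. The cap $K_w$ rests on every support of $w$. The link $L_{uw}$ rests on every support of $u$, because $Y_w\subset Y_u$.

A \emph{tower} is a sequence of plates
\[ \tau=(P_{w_1},L_{w_1w_2},L_{w_2w_3},\dots,L_{w_{j-1}w_j}),\qquad j\ge1, \]
where $w_{i+1}$ covers $w_i$ for each $i<j$. We write $|\tau|=j$, and we say that $\tau$ \emph{ends in} its last plate, which is a support of $w_j$. By (b), the rectangle
\[ U_\tau=X'_{w_1}\times Z_{w_j} \]
is contained in the base of each plate of $\tau$, as well as in the bases of $F$, $K_{w_j}$ and $C$.

We claim that for every potential on this building there are towers $\tau$ and $\tau'$ such that $D=f_C-f_F$ satisfies
\begin{equation}\label{eq_claim}
D(p)-D(q)>1\quad\text{for all $p\in U_\tau$ and $q\in U_{\tau'}$.}
\end{equation}

Fix a potential, and suppose that there are no such towers. If $A$ rests on $B$, then $R_A\cap R_B$ is connected, being the intersection of two axis-parallel rectangles. By continuity, there is a single odd integer $\theta(B,A)$ such that
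\begin{equation}\label{eq_theta}
|f_A-f_B-\theta(B,A)|<\tfrac12\quad\text{on }R_A\cap R_B.
\end{equation}
For a tower $\tau=(A_1,\dots,A_j)$, put $\theta(\tau)=\theta(F,A_1)+\theta(A_1,A_2)+\dots+\theta(A_{j-1},A_j)$. For a support $A$, define
\[ \lambda(A)=\max_\tau\Bigl(\theta(\tau)-\frac{|\tau|}2\Bigr)\quad\text{and}\quad\rho(A)=\min_\tau\Bigl(\theta(\tau)+\frac{|\tau|}2\Bigr), \]
where $\tau$ runs over all towers that end in $A$. One of these towers has at most two plates: it is $(P_w)$ if $A=P_w$, and $(P_u,L_{uw})$ if $A=L_{uw}$. Hence $\rho(A)-\lambda(A)\le 2$.

We also have a bound in the other direction. Let $A$ be a support of $w$, and put $\kappa=\theta(A,K_w)+\theta(K_w,C)$. For a tower $\tau$ that ends in $A$, adding up \eqref{eq_theta} along the sequence $F,\tau,K_w,C$ yields
\[ |D-\theta(\tau)-\kappa|<\frac{|\tau|}2+1\quad\text{on }U_\tau. \]
Choose $\tau$ that attains the maximum $\lambda(A)$, and $\tau'$ that attains the minimum $\rho(A)$. Then $D>\lambda(A)+\kappa-1$ on $U_\tau$ and $D<\rho(A)+\kappa+1$ on $U_{\tau'}$. Since \eqref{eq_claim} fails, we must have $\lambda(A)-\rho(A)<3$. Altogether,
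\begin{equation}\label{eq_width}
-3<\rho(A)-\lambda(A)\le 2.
\end{equation}

Define the \emph{type} of a support $A$ to be the pair
\[ \bigl(\rho(A)-\lambda(A),\ \lambda(A)\bmod 2\bigr). \]
Both $\lambda(A)$ and $\rho(A)$ are multiples of $1/2$, so by \eqref{eq_width} there are at most $10\cdot4=40$ types.

Let $w$ cover $u$, let $A=L_{uw}$, and let $B$ be any support of $u$. We show that $A$ and $B$ have different types. Every tower that ends in $B$ can be extended by $A$. Therefore,
\[ \lambda(A)\ge\lambda(B)+\theta(B,A)-\tfrac12\quad\text{and}\quad\rho(A)\le\rho(B)+\theta(B,A)+\tfrac12. \]
If the types were equal, then $\lambda(A)-\lambda(B)$ and $\rho(A)-\rho(B)$ would be the same even integer. By the last two inequalities, this even integer would be within $1/2$ of the odd integer $\theta(B,A)$, which is impossible.

Now color each non-root node $w$ with the set of types of its supports. If $w$ covers $u$, then the type of $L_{uw}$ belongs to the color of $w$, but not to the color of $u$. So the coloring satisfies the condition of Lemma~\ref{lem_tree}. It uses at most $2^{40}<k$ colors, and this contradiction proves the claim.

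It remains to move the rectangles $U_\tau$ into the required positions. Let $(\tau_i,\tau'_i)$, $i=1,\dots,n$, be all ordered pairs of towers, and let $y_i=i/(n+1)$. Choose $2n$ distinct points $p_1,q_1,\dots,p_n,q_n$, where $p_i$ is an interior point of $U_{\tau_i}$ and $q_i$ is an interior point of $U_{\tau'_i}$. Any sequence of distinct interior points of a closed disk can be mapped to any other such sequence of the same finite length by a homeomorphism of the disk. Hence there is a homeomorphism $\Phi\colon Q_0\to Q$ with
\[ \Phi(p_i)=(0,y_i)\quad\text{and}\quad\Phi(q_i)=(1,y_i)\qquad\text{for }i=1,\dots,n. \]
If $J_i$ is a sufficiently short closed interval centered at $y_i$, then $J_1,\dots,J_n$ are pairwise disjoint subintervals of $[0,1]$, and
\begin{equation}\label{eq_position}
\{0\}\times J_i\subset\Phi(U_{\tau_i}),\qquad\{1\}\times J_i\subset\Phi(U_{\tau'_i}).
\end{equation}
Let $\mathcal S$ be obtained by applying $\Phi$ to the base of every plate. Then $\mathcal S$ is a building that satisfies (i). Composing a potential on $\mathcal S$ with $\Phi$ gives a potential on the original building, so (ii) follows from \eqref{eq_claim} and \eqref{eq_position}.
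\end{proof}

\section{Box complexes with few side lengths}

Here we prove Theorem~\ref{thm_lengths}. We color the sides in each direction separately, using the arc coloring of Harner and Entringer \cite{HE72}, and then add up the colors, as in Sabidussi's coloring of Cartesian products \cite{S57}.

Fix a direction $i$, and let $\mathcal I_i$ be the set of intervals that occur as the $i$-th side of a box. Go through the endpoints of these intervals from left to right, and assign to each endpoint $b$ a $\lfloor t/2\rfloor$-element subset $M(b)$ of $\Z/t\Z$, so that $M(a)\ne M(b)$ whenever $[a,b]\in\mathcal I_i$. This is possible, since fewer than $\binom{t}{\lfloor t/2\rfloor}$ intervals of $\mathcal I_i$ have $b$ as their right endpoint. For each $[a,b]\in\mathcal I_i$, the sets $M(a)$ and $M(b)$ are different and have the same size, so we can choose
\[ \gamma_i([a,b])\in M(a)\setminus M(b). \]
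If $[a,b]$ and $[b,c]$ both belong to $\mathcal I_i$, then $\gamma_i([b,c])$ lies in $M(b)$ and $\gamma_i([a,b])$ does not. Thus these two values are different.

Give the box $I_1\times\dots\times I_d$ the color $\gamma_1(I_1)+\dots+\gamma_d(I_d)\in\Z/t\Z$. Two adjacent boxes have the same sides in all directions but one, and in that direction their sides are of the form $[a,b]$ and $[b,c]$. Exactly one term of the sum changes, so the two boxes receive different colors. \qed

\section{Concluding remarks}

\begin{enumerate}

\item Our examples are enormous, and we have not tried to optimize the constants. It would be interesting to find a small box complex in $\R^3$ that needs four colors. By Theorem~\ref{thm_lengths}, it must have at least three different side lengths in some direction. Is there one whose side lengths all belong to $\{1,2,3\}$?

\item Taking the product of our boxes with a unit cube, we obtain box complexes that need four colors in every dimension $d\ge3$. We do not know whether five colors are ever necessary. The lifting in Proposition~\ref{prop_boxes} breaks down at $r=4$, so a different method would be needed. Is the chromatic number of box graphs in $\R^d$ bounded independently of $d$?

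\item The question of whether four colors suffice for arbitrary parallelepipeds glued face to face in $\R^3$ is not settled by our results. The greedy argument is not available there: Robertson, Schweitzer and Wagon found such a family in which every parallelepiped has at least four neighbors, and Damian and O'Rourke \cite{DO03} gave an example of genus $3$.

\end{enumerate}

\begin{thebibliography}{99}

\bibitem{B65}
J.~P. Burling, \emph{On coloring problems of families of polytopes}, Ph.D. thesis, University of Colorado, 1965.

\bibitem{DO03}
M.~Damian and J.~O'Rourke, A note on objects built from bricks without corners, arXiv:cs/0307042, 2003.

\bibitem{DO08}
M.~Damian and J.~O'Rourke, On corners of objects built from parallelepiped bricks, \emph{Comput. Geom.} \textbf{39} (2008), 43--54.

\bibitem{DGMVZ05}
M.~DeVos, L.~Goddyn, B.~Mohar, D.~Vertigan and X.~Zhu, Coloring-flow duality of embedded graphs, \emph{Trans. Amer. Math. Soc.} \textbf{357} (2005), 3993--4016.

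\bibitem{GO03}
S.~Gallagher and J.~O'Rourke, Coloring objects built from bricks, in: \emph{Proc. 15th Canadian Conference on Computational Geometry}, 2003.

\bibitem{GL88}
A.~Gy\'arf\'as and J.~Lehel, On-line and first fit colorings of graphs, \emph{J. Graph Theory} \textbf{12} (1988), 217--227.

\bibitem{HE72}
C.~C. Harner and R.~C. Entringer, Arc colorings of digraphs, \emph{J. Combin. Theory Ser. B} \textbf{13} (1972), 219--225.

\bibitem{HOTV15}
E.~Hogan, J.~O'Rourke, C.~Traub and E.~Veomett, On coloring box graphs, \emph{Discrete Math.} \textbf{338} (2015), 209--216.

\bibitem{KW17}
T.~Krawczyk and B.~Walczak, On-line approach to off-line coloring problems on graphs with geometric representations, \emph{Combinatorica} \textbf{37} (2017), 1139--1179.

\bibitem{MM11}
C.~Magnant and D.~M. Martin, Coloring rectangular blocks in 3-space, \emph{Discuss. Math. Graph Theory} \textbf{31} (2011), 161--170.

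\bibitem{RA08}
B.~Reed and D.~Allwright, Painting the office, \emph{Mathematics-in-Industry Case Studies Journal} \textbf{1} (2008), 1--8.

\bibitem{S57}
G.~Sabidussi, Graphs with given group and given graph-theoretical properties, \emph{Canad. J. Math.} \textbf{9} (1957), 515--525.

\bibitem{SW00}
T.~Sibley and S.~Wagon, Rhombic Penrose tilings can be 3-colored, \emph{Amer. Math. Monthly} \textbf{107} (2000), 251--253.

\bibitem{V88}
A.~Vince, Star chromatic number, \emph{J. Graph Theory} \textbf{12} (1988), 551--559.

\end{thebibliography}

\end{document}
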